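\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MA}{\mathcal{M}(\A)}
\newcommand{\ZA}{\mathcal{Z}(\A)}
\newcommand{\Vd}{V^{\vee}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf Explicit trivializations over the nonhausdorff
\smallskip\\ model of an arrangement complement}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Proudfoot showed that the complexified complement of a hyperplane arrangement in a real vector space $V$ is a principal $\Vd$-bundle over a nonhausdorff space glued from copies of $V$. We give a short proof by writing down the local trivializations. Checking them takes one inequality from linear algebra and the inverse function theorem.
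\end{quote}
}

\section{Statement}\label{statement}

Fix a finite dimensional real vector space $V$ and nonconstant affine functions $f_1,\ldots,f_n$ on $V$ whose linear parts $\alpha_1,\ldots,\alpha_n$ span $\Vd$. The zero sets $H_j=f_j^{-1}(0)$ form an arrangement $\A$. We write points of $V^\C$ as $q+iv$ with $q,v\in V$, so that the complexified complement is
$$\MA=\{\,q+iv \mid f_j(q)+i\alpha_j(v)\neq 0\text{ for all }j\,\}.$$
A {\em chamber} is a component of $V\setminus\bigcup_j H_j$. For two chambers $C$ and $C'$, let $V_{CC'}$ be the set of points of $V$ that lie on no hyperplane separating $C$ from $C'$. Take a copy $V_C$ of $V$ for each chamber, and glue $V_C$ to $V_{C'}$ by the identity map of $V_{CC'}$. The result is the space $\ZA$ of \cite{Pr}. We regard it as a real analytic prevariety: it has analytic charts, but is not required to be Hausdorff. Our purpose is to give a direct proof of the main theorem of \cite{Pr}, in the following form.

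\begin{theorem}\label{main}
There is a map $\pi:\MA\to\ZA$ and an action of the additive group $\Vd$ on $\MA$, both canonically determined by $f_1,\ldots,f_n$, which make $\MA$ a real analytic principal $\Vd$-bundle over $\ZA$. The bundle is trivial over each $V_C$, with transition functions
\begin{equation}\label{cocycle}
\tau_{CC'}:V_{CC'}\to\Vd,\qquad
\tau_{CC'}(q)=\sum_{\substack{H_j\text{ separates}\\ C\text{ from }C'}}\log|f_j(q)|\;\alpha_j^C,
\end{equation}
where $\alpha_j^C$ is the linear part of whichever of $\pm f_j$ is positive on $C$.
\end{theorem}

The first sentence is \cite[Theorem 1.1]{Pr}, and the formula \eqref{cocycle} is a by-product of our proof. The bundle that we obtain is the same as Proudfoot's (Remark \ref{same}).

\begin{remark}
The space $\ZA$ reappears in work of Petersen and Tosteson \cite{PT}. Dorpalen-Barry, Dugger, and Proudfoot \cite{DDP} use it to reprove and generalize Salvetti's theorem \cite{Sa}, quoting the bundle structure from \cite{Pr}. The only earlier proof of that structure known to us is the original one, which has four steps. It identifies $\ZA$ with a subspace of a product of $n$ lines with doubled origins, and forms an auxiliary $\R^n$-bundle over this subspace. It then describes $\MA$ as the locus where a Kempf--Ness function is critical along the orbits of a subgroup $W\subseteq\R^n$. Next it uses convexity and behavior at infinity to find exactly one critical point on each orbit. Finally, it divides by $W$. We work on $\MA$ itself, so we need no embedding of $\ZA$, auxiliary bundle, variational problem, or quotient.
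\end{remark}

\begin{remark}
Our ingredients have precedents. The function $g$ below is a logarithmic coordinate for the one dimensional example in \cite{Pr}. Sums of such logarithms occur in Bielawski and Dancer's description of toric hyperk\"ahler metrics \cite{BD}, which builds on Guillemin's work on toric varieties \cite{Gu}. Lemma \ref{bijection} is a statement of a kind familiar from the theory of the Legendre transform \cite[\S 26]{Ro}. The inequality by which we prove it is a form of the bound on weighted least squares found by Dikin, Stewart, and Todd \cite{Di,St,To}, and the comparison of sign vectors is a standard test for injectivity \cite{M+}. We assume none of these results.
\end{remark}

\begin{example}\label{point}
Before giving the proof we treat one point on a line, where $\MA=\C^\times$ and $\ZA$ is the line with two origins. Put
$$g(a,b)=\tfrac12\log\big(b+\sqrt{a^2+b^2}\,\big).$$
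This function is analytic on the plane with the closed ray $\{a=0,\ b\leq 0\}$ removed. For fixed $a$, the function $g(a,\cdot)$ has domain $\R$ if $a\neq0$, and $(0,\infty)$ if $a=0$. In both cases it has positive derivative and is a bijection onto $\R$, with inverse $t\mapsto\frac12(e^{2t}-a^2e^{-2t})$. Multiplying the arguments of the logarithms gives
\begin{equation}\label{flip}
g(a,b)+g(a,-b)=\log|a|\qquad\text{for }a\neq 0.
\end{equation}
Now cover $\C^\times$ by two slit planes, obtained by deleting the lower and the upper half of the imaginary axis. The maps sending $a+ib$ to $(a,\,g(a,b))$ and to $(a,\,-g(a,-b))$ identify these with $\R\times\R$. On the overlap $\{a\neq0\}$, the two maps differ by translation of the second coordinate by $\log|a|$. This is Theorem \ref{main} for one point on a line.
\end{example}

\section{Proof}\label{sec:proof}

To trivialize $\MA$ in general, we add up one copy of $g$ for each hyperplane. The following lemma will show that the sum is a coordinate on each fiber.

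\begin{lemma}\label{bijection}
Let $\beta_1,\ldots,\beta_n$ span $\Vd$. For each $j$, let $I_j$ be an open interval and $g_j:I_j\to\R$ a smooth bijection with positive derivative. If $K=\{v\in V\mid\beta_j(v)\in I_j\text{ for all }j\}$ is nonempty, then
$$\mu:K\to\Vd,\qquad \mu(v)=\sum_{j=1}^n g_j(\beta_j(v))\,\beta_j$$
is a diffeomorphism.
\end{lemma}

\begin{proof}
For $v\in K$ and $0\neq u\in V$ we have
$\langle d\mu_v(u),u\rangle=\sum_j g_j'(\beta_j(v))\,\beta_j(u)^2>0$.
So $\mu$ is a local diffeomorphism, and its image is open and nonempty. As $\Vd$ is connected, it remains to show that $\mu$ is injective with closed image.

Sort the vectors $s\in V$ into finitely many classes according to the signs ($+$, $-$, or $0$) of $\beta_1(s),\ldots,\beta_n(s)$. Choose a set $S$ of representatives, scaled so that every nonzero $\beta_j(s)$ has absolute value at least $1$. Given $v,w\in K$, let $s\in S$ represent $v-w$. Since $g_j$ is strictly increasing, $g_j(\beta_j(v))-g_j(\beta_j(w))$ has the same sign as $\beta_j(s)$. Therefore
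\begin{equation}\label{key}
\sum_{j=1}^n\big|g_j(\beta_j(v))-g_j(\beta_j(w))\big|
\;\leq\;\langle\mu(v)-\mu(w),\,s\rangle
\;\leq\;\kappa\,\|\mu(v)-\mu(w)\|,
\end{equation}
where we use any pair of dual norms and $\kappa=\max_{s\in S}\|s\|$.

If $\mu(v)=\mu(w)$, then \eqref{key} gives $\beta_j(v)=\beta_j(w)$ for all $j$, so $v=w$. If $\mu(v_k)\to\xi$, then \eqref{key} shows that each sequence $g_j(\beta_j(v_k))$ is Cauchy. Applying the continuous map $g_j^{-1}:\R\to I_j$, we see that $\beta_j(v_k)$ converges to a point of $I_j$. Since the $\beta_j$ span, $v_k$ converges to a point $v\in K$, and $\xi=\mu(v)$.
\end{proof}

For each chamber $C$, let
$$U_C=\{\,q+iv\in V^\C\mid \alpha_j^C(v)>0\text{ whenever }f_j(q)=0\,\}.$$
This is obtained from $V^\C$ by removing the closed sets $\{f_j(q)=0,\ \alpha_j^C(v)\leq0\}$, so it is an open subset of $\MA$. On it we have the analytic function
$$\mu_C:U_C\to\Vd,\qquad
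\mu_C(q+iv)=\sum_{j=1}^n g\big(f_j(q),\,\alpha_j^C(v)\big)\,\alpha_j^C.$$

\begin{lemma}\label{chart}
The map $\Phi_C:U_C\to V_C\times\Vd$ that sends $q+iv$ to $(q,\,\mu_C(q+iv))$ is an analytic isomorphism.
\end{lemma}

\begin{proof}
Fix $q\in V$, and take $\beta_j=\alpha_j^C$ and $g_j=g(f_j(q),\cdot)$ in Lemma \ref{bijection}. Then $K=\{v\mid q+iv\in U_C\}$. This set contains $c-q$ for any $c\in C$, because $\alpha_j^C(c-q)=|f_j(c)|>0$ when $f_j(q)=0$. So $v\mapsto\mu_C(q+iv)$ is a diffeomorphism from $K$ to $\Vd$. It follows that $\Phi_C$ is bijective, and that its derivative is block triangular with invertible diagonal blocks. By the analytic inverse function theorem, $\Phi_C^{-1}$ is analytic.
\end{proof}

The sets $U_C$ cover $\MA$. Indeed, if $q+iv\in\MA$, then none of the functions $t\mapsto f_j(q)+t\alpha_j(v)$ vanishes identically. Hence $q+tv$ lies in a chamber $C$ for some $t>0$, and then $q+iv\in U_C$.

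Next, $\alpha_j^{C'}$ equals $-\alpha_j^C$ if $H_j$ separates $C$ from $C'$, and equals $\alpha_j^C$ otherwise. This has two consequences. First, a point $q+iv$ of $U_C$ lies in $U_{C'}$ if and only if $q\in V_{CC'}$. The real part maps $U_C\to V_C$ therefore glue to a map $\pi:\MA\to\ZA$ with $\pi^{-1}(V_C)=U_C$. Second, on $U_C\cap U_{C'}$ the nonseparating terms of $\mu_C-\mu_{C'}$ cancel, and \eqref{flip} applied to the others gives
$$\mu_C(q+iv)-\mu_{C'}(q+iv)=\tau_{CC'}(q).$$
Thus the $\Phi_C$ are analytic trivializations of $\pi$ that differ by translations of $\Vd$. The translation actions on the sets $U_C$ agree on overlaps, and they make $\pi$ a principal $\Vd$-bundle. The maps $\Phi_C$ depend only on $f_1,\ldots,f_n$, so Theorem \ref{main} is proved. \qed

\begin{remark}\label{same}
Although the proof does not require it, we check that our action is the one in \cite{Pr}. There $t\in\R$ acts on $a+ib=i(x+iy)^2\in\C^\times$ by $(x,y)\mapsto(e^tx,e^{-t}y)$, which fixes $a=-2xy$. An element $\xi\in\Vd$ takes $z\in\MA$ to the point $z'\in\MA$ for which there are $t_1,\ldots,t_n$ with $\sum_jt_j\alpha_j=\xi$ such that $t_j$ takes $f_j^\C(z)$ to $f_j^\C(z')$ for all $j$. We have
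$$g(a,b)=\tfrac12\log(2x^2)\qquad\text{and}\qquad -g(a,-b)=-\tfrac12\log(2y^2),$$
so $t$ preserves the domain of each of these functions and adds $t$ to its value. If $z\in U_C$, then $z'$ is therefore a point of $U_C$ with the same real part, and $\mu_C(z')=\mu_C(z)+\xi$.
\end{remark}

\end{document}
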